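\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\Av}{\mathbf{A}} \newcommand{\Bv}{\mathbf{B}}
\newcommand{\Cv}{\mathbf{C}} \newcommand{\Dv}{\mathbf{D}}
\newcommand{\Ev}{\mathbf{E}} \newcommand{\Fv}{\mathbf{F}}
\newcommand{\Gv}{\mathbf{G}} \newcommand{\Hv}{\mathbf{H}}
\newcommand{\Iv}{\mathbf{I}} \newcommand{\Jv}{\mathbf{J}}
\newcommand{\Kv}{\mathbf{K}} \newcommand{\Lv}{\mathbf{L}}
\newcommand{\Mv}{\mathbf{M}} \newcommand{\Nv}{\mathbf{N}}
\newcommand{\Pv}{\mathbf{P}} \newcommand{\Qv}{\mathbf{Q}}
\newcommand{\Sv}{\mathbf{S}} \newcommand{\Tv}{\mathbf{T}}
\newcommand{\Uv}{\mathbf{U}} \newcommand{\Vv}{\mathbf{V}}
\newcommand{\Xv}{\mathbf{X}} \newcommand{\Yv}{\mathbf{Y}}
\newcommand{\Zv}{\mathbf{Z}} \newcommand{\ev}{\mathbf{e}}
\newcommand{\Ht}{\widetilde{\mathbf{H}}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
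\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\Del}{\boldsymbol{\Delta}}
\newcommand{\rv}{\boldsymbol{\rho}}
\newcommand{\Ic}{\mathcal{I}} \newcommand{\Kc}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}   \newcommand{\T}{\intercal}
\DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\mmse}{mmse}

\begin{document}
\title{A Fixed-Point Converse for MIMO Gaussian Broadcast Channels
with Confidential and Common Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the secrecy capacity region of the
two-receiver multiple-input multiple-output (MIMO) Gaussian broadcast
channel with one common and two confidential messages. The region was
found by Liu, Liu, Poor and Shamai and, independently, by Ekrem and
Ulukus. Their converses characterize the boundary by optimality
conditions and then invoke an extremal entropy inequality. Here, each
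code is shown to determine one Gaussian covariance matrix that bounds
all three of its rates at once. This matrix is obtained from Brouwer's
fixed-point theorem and de Bruijn's identity. The argument needs no
extremal inequality, Lagrange multipliers or single-letterization, and
it applies directly to arbitrary channel matrices and to singular
power constraints.
\end{abstract}

\section{Introduction}\label{sec:INT}
We consider a transmitter with $t$ antennas that broadcasts to two
receivers with $r_1$ and $r_2$ antennas. Writing $n$ channel uses as
the columns of a matrix, receiver $k$ observes
\begin{equation}
\Yv_k=\Hv_k\Xv+\Zv_k,\qquad k=1,2 \label{eq:ch}
\end{equation}
where $\Xv$ is the $t\times n$ input, $\Hv_k$ is a real $r_k\times t$
matrix, and $\Zv_k$ has independent standard Gaussian entries. The
input must obey the matrix power constraint
\begin{equation}
\tfrac1n\Xv\Xv^\T\preceq\Sv \label{eq:pc}
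\end{equation}
for a given $\Sv\succeq0$, where $\preceq$ is the positive
semidefinite order.

The encoder, which may be stochastic, is given independent uniform
messages $W_0,W_1,W_2$ of rates $R_0,R_1,R_2$. Receiver $k$ must
decode $(W_0,W_k)$ with vanishing error probability, and secrecy
requires
\begin{equation}
\tfrac1nI(W_1;\Yv_2)\to0\quad\text{and}\quad
\tfrac1nI(W_2;\Yv_1)\to0 \label{eq:sec}
\end{equation}
as $n\to\infty$. The \emph{secrecy capacity region} is the closure of
the set of rate triples for which such codes exist.

This region and its special cases have been determined as follows.
\begin{itemize}
\item Without $W_0$, the region is a rectangle whose sides are two
wiretap capacities \cite{LLPS10}. These have closed forms in terms of
generalized eigenvalues \cite{BLPS09,LLPS10}.
\item With $W_0$ and one confidential message, the region was obtained
in \cite{LLL10} from channel enhancement \cite{WSS06} and the extremal
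entropy inequality of Weingarten \emph{et al.} \cite{WLSSV09}.
\item With all three messages, it was obtained by Liu, Liu, Poor and
Shamai \cite{LLPS-ISIT,LLPS13} and by Ekrem and Ulukus \cite{EU12}.
Both proofs reduce to invertible channel matrices and build an enhanced
channel from the Karush--Kuhn--Tucker (KKT) conditions of a weighted
sum rate. They then derive a single-letter outer bound and evaluate it
using \cite[Corollary~4]{WLSSV09}.
\item The related problems in which one or both secrecy constraints
are removed were solved in \cite{GN14,GP19} by factorization of concave
envelopes. That method proves that an optimizer exists and then shows
by a doubling argument that it is Gaussian.
\end{itemize}
The contribution of this paper is a simpler converse for the
three-message problem. We keep the idea of an enhanced receiver, but we
solve no optimization problem: a fixed point selects the enhanced
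receiver and the Gaussian covariance together, directly from the code.
Beyond linear algebra and the basic information inequalities, the
converse uses only de Bruijn's identity and Brouwer's theorem. The
direct part is the known one and rests, as in \cite{LLPS-ISIT,EU12},
on the coding theorem of \cite{XCC09}.

\section{Main Result}\label{sec:MAIN}
Logarithms are natural. Define
\[
g(\Hv,\Kv):=\tfrac12\log|\Iv+\Hv\Kv\Hv^\T|,\qquad
g_k(\Kv):=g(\Hv_k,\Kv).
\]
We prove the following result of \cite{LLPS-ISIT,EU12}.

\begin{theorem}[Secrecy capacity region]\label{thm:main}
For any $\Hv_1$, $\Hv_2$ and $\Sv\succeq0$, a nonnegative triple
$(R_0,R_1,R_2)$ lies in the secrecy capacity region of
\eqref{eq:ch}--\eqref{eq:sec} if and only if there are
$\Bv_0,\Bv_1\succeq0$ with $\Bv_0+\Bv_1\preceq\Sv$ such that, with
$\Kv=\Sv-\Bv_0$,
\begin{align}
R_0&\le\min_{k=1,2}\,[g_k(\Sv)-g_k(\Kv)]\notag\\
R_1&\le g_1(\Bv_1)-g_2(\Bv_1)\notag\\
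R_2&\le[g_2(\Kv)-g_2(\Bv_1)]-[g_1(\Kv)-g_1(\Bv_1)].\label{eq:region}
\end{align}
\end{theorem}

\begin{remark}
Our converse needs \eqref{eq:pc} only in expectation. It places each
achievable triple directly in \eqref{eq:region}, so convexity of that
region does not have to be known in advance.
\end{remark}

Some notation is needed for the main tool. For a random matrix $\Vv$
with $n$ columns, let
\[
\langle\Vv\rangle:=\tfrac1n\E[\Vv\Vv^\T],\qquad
\mmse(\Vv|\cdot):=\big\langle\Vv-\E[\Vv|\cdot]\big\rangle .
\]
We call $\Vv$ \emph{Gaussian with covariance} $\Cv$ if its columns are
i.i.d.\ $\mathcal N(0,\Cv)$. For matrices with $t$ columns, write
$\Hv'\sqsubseteq\Hv$ if $\Hv'^\T\Hv'\preceq\Hv^\T\Hv$. In that case
\begin{equation}
\Hv'=\Lv\Hv\quad\text{with}\quad\Lv\Lv^\T\preceq\Iv \label{eq:deg}
\end{equation}
(take $\Lv=\Hv'\Hv^{+}$, with $\Hv^+$ the pseudoinverse). Channel
$\Hv'$ is then a degraded version of channel $\Hv$: multiply the output
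by $\Lv$ and add independent Gaussian noise with covariance
$\Iv-\Lv\Lv^\T$.

Given a finite-valued $U$ and a $t\times n$ random matrix $\Xv$, put
\begin{equation}
\Ic(\Hv):=\tfrac1nI(\Xv;\Hv\Xv+\Zv\,|\,U) \label{eq:Idef}
\end{equation}
where $\Zv$ is Gaussian with covariance $\Iv$ and independent of
$(U,\Xv)$.

\begin{theorem}[Gaussian comparison]\label{thm:cmp}
Suppose $\langle\Xv\rangle\preceq\Sv$, and let $\Phi$ be a continuous
map from $\Kc:=\{\Kv:0\preceq\Kv\preceq\Sv\}$ to the $t\times t$
matrices. Then there is a $\Kv\in\Kc$ such that, with $\Hv=\Phi(\Kv)$,
\begin{align}
\Ic(\Hv)&=g(\Hv,\Kv)\notag\\
\text{and}\qquad\Ic(\Hv')&\ge g(\Hv',\Kv)\quad
\text{for all }\Hv'\sqsubseteq\Hv. \label{eq:cmp}
\end{align}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:cmp} has several relatives. For a chain of degraded
receivers, Ekrem and Ulukus \cite{EU11} find matching covariances by an
intermediate value argument. Aras and Courtade \cite{AC22} compare
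weighted sums of entropies of linear images with those of
entropy-matched Gaussians, which may depend on the weights. Our proof
uses the classical interpolation towards a Gaussian, as do
\cite{LV07,WLSSV09,XC21}, and \eqref{eq:rep} below is close in spirit
to Lehec's representation of entropy \cite{Leh13}. To our knowledge,
the new element is the choice of the endpoint of the interpolation by a
fixed point. It makes one $\Kv$ serve all degraded channels and allows
$\Hv$ to depend on $\Kv$.
\end{remark}

We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:cmp} in
Section~\ref{sec:pf1} and prove Theorem~\ref{thm:cmp} in
Section~\ref{sec:pf2}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:pf1}

\subsection{Achievability}
We follow \cite{LLPS-ISIT,EU12,LLPS10}; in this subsection all
variables are single letters. Xu, Cao and Chen \cite[Theorem~1]{XCC09}
showed that, for any Markov chain
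$(\Uv_0,\Vv_1,\Vv_2)\to\Xv\to(\Yv_1,\Yv_2)$, all nonnegative triples
with
\begin{align}
R_0&\le\min\{I(\Uv_0;\Yv_1),\,I(\Uv_0;\Yv_2)\}\notag\\
R_1&\le I(\Vv_1;\Yv_1|\Uv_0)-I(\Vv_1;\Vv_2,\Yv_2|\Uv_0)\notag\\
R_2&\le I(\Vv_2;\Yv_2|\Uv_0)-I(\Vv_2;\Vv_1,\Yv_1|\Uv_0)\label{eq:xcc}
\end{align}
are achievable under \eqref{eq:sec}. (This is their region with the
equivocation rates set equal to the message rates.) As in the works
cited above, this finite-alphabet theorem is applied to Gaussian
variables through the usual quantization argument
\cite[Sec.~3.4]{EGK11}. To meet \eqref{eq:pc}, scale the covariances
below by $1-\delta$. Typical codewords, which lie in the range of
$\Sv$, then satisfy \eqref{eq:pc}, and the rates are continuous as
$\delta\to0$.

Take independent zero-mean Gaussian vectors $\Uv_0,\Uv_1,\Uv_2$ with
covariances $\Bv_0$, $\Bv_1$ and $\Kv-\Bv_1$. With the dirty-paper
filter $\Fv=\Bv_1\Hv_1^\T(\Iv+\Hv_1\Bv_1\Hv_1^\T)^{-1}$ of
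\cite{YC04}, set
\[
\Xv=\Uv_0+\Uv_1+\Uv_2,\quad \Vv_1=\Uv_1+\Fv\Hv_1\Uv_2,\quad
\Vv_2=\Uv_2 .
\]
The matrix $\Fv$ is the least-squares filter for $\Uv_1$ given
$\Hv_1\Uv_1+\Zv_1$. Hence
\[
\Del:=\Vv_1-\Fv(\Yv_1-\Hv_1\Uv_0)=\Uv_1-\Fv(\Hv_1\Uv_1+\Zv_1)
\]
is independent of $(\Uv_0,\Uv_2,\Yv_1)$. Taking differential entropies
on the range of $\Bv_1$, we obtain
\begin{align*}
I(\Vv_1;\Yv_1|\Uv_0)-I(\Vv_1;\Vv_2|\Uv_0)
 &=h(\Uv_1)-h(\Del)\\
 &=g_1(\Bv_1).
\end{align*}
The same independence gives
\begin{align*}
I(\Vv_2;\Vv_1,\Yv_1|\Uv_0)&=I(\Uv_2;\Del,\Yv_1|\Uv_0)\\
 &=I(\Uv_2;\Yv_1|\Uv_0)=g_1(\Kv)-g_1(\Bv_1).
\end{align*}
The remaining terms are $I(\Uv_0;\Yv_k)=g_k(\Sv)-g_k(\Kv)$,
$I(\Vv_1;\Yv_2|\Uv_0,\Vv_2)=g_2(\Bv_1)$ and
$I(\Vv_2;\Yv_2|\Uv_0)=g_2(\Kv)-g_2(\Bv_1)$. Thus \eqref{eq:xcc}
becomes \eqref{eq:region}.

\subsection{The converse}
The region in Theorem~\ref{thm:main} is closed, because
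$(\Bv_0,\Bv_1)$ ranges over a compact set. It therefore suffices to
treat a triple $(R_0,R_1,R_2)$ achieved by a sequence of codes. By
Fano's inequality and \eqref{eq:sec}, there are $\delta_n\to0$ such
that $H(W_0,W_k|\Yv_k)$, $I(W_1;\Yv_2)$ and $I(W_2;\Yv_1)$ are all at
most $n\delta_n$. For the code of length $n$, define $\Ic$ by
\eqref{eq:Idef} with $U=W_0$.

\subsubsection{Step~1--Bound the Rates by Any Stronger Receiver}
The Gaussian maximum-entropy bound gives
$I(\Xv;\Yv_k)\le ng_k(\Sv)$. Since
$nR_0-n\delta_n\le I(W_0;\Yv_k)=I(\Xv;\Yv_k)-n\Ic(\Hv_k)$, we have
\begin{equation}
R_0\le g_k(\Sv)-\Ic(\Hv_k)+\delta_n,\qquad k=1,2. \label{eq:R0}
\end{equation}
Now let $\Hv$ be any matrix with $\Hv_1,\Hv_2\sqsubseteq\Hv$, and let
$\Yv=\Hv\Xv+\Zv$. We have $nR_1\le I(W_1;\Yv_1|W_0)+n\delta_n$ and
\[
I(W_1;\Yv_2|W_0)\le I(W_1;\Yv_2)+H(W_0|\Yv_2)\le2n\delta_n .
\]
Because $\Yv_1$ is degraded from $\Yv$, it follows that
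\begin{align*}
nR_1-3n\delta_n&\le I(W_1;\Yv|W_0)-I(W_1;\Yv_2|W_0)\\
&=n\Ic(\Hv)-n\Ic(\Hv_2)\\
&\quad-[I(\Xv;\Yv|W_0,W_1)-I(\Xv;\Yv_2|W_0,W_1)].
\end{align*}
The bracket is nonnegative because $\Yv_2$ is degraded from $\Yv$. The
same argument applies to $W_2$, so
\begin{align}
R_1&\le\Ic(\Hv)-\Ic(\Hv_2)+3\delta_n\notag\\
\text{and}\qquad R_2&\le\Ic(\Hv)-\Ic(\Hv_1)+3\delta_n. \label{eq:R12}
\end{align}

\subsubsection{Step~2--Construct a Stronger Receiver for Each
Covariance}
The next lemma is the generalized-eigenvalue construction of
\cite{BLPS09,LLPS10}, in a form that makes its continuity visible.

\begin{lemma}\label{lem:enh}
There is a continuous map $\Kv\mapsto\Ht(\Kv)$ from the positive
definite $t\times t$ matrices to the $t\times t$ matrices such that
$\Hv_1,\Hv_2\sqsubseteq\Ht(\Kv)$ and
\begin{equation}
g(\Ht(\Kv),\Kv)=g_2(\Kv)+g_1(\Bv)-g_2(\Bv) \label{eq:enh}
\end{equation}
for some $\Bv$ with $0\preceq\Bv\preceq\Kv$.
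\end{lemma}

\begin{IEEEproof}
Let $\Pv_k=\Kv^{-1}+\Hv_k^\T\Hv_k$, and let
$\Gam=\Pv_2^{-1/2}\Pv_1\Pv_2^{-1/2}$ have eigenvalues $\lambda_i$ and
orthonormal eigenvectors $\ev_i$. Put
\[
\Pv=\Pv_2^{1/2}\Big(\sum_i\max\{\lambda_i,1\}\,\ev_i\ev_i^\T\Big)
\Pv_2^{1/2}.
\]
The sum equals $\frac12\big[\Gam+\Iv+((\Gam-\Iv)^2)^{1/2}\big]$, so
$\Pv$ is continuous in $\Kv$. Also $\Pv\succeq\Pv_1,\Pv_2$. Hence
$\Ht(\Kv):=(\Pv-\Kv^{-1})^{1/2}$ is continuous, satisfies
$\Hv_1,\Hv_2\sqsubseteq\Ht(\Kv)$, and has
\[
g(\Ht(\Kv),\Kv)-g_2(\Kv)=\tfrac12\log\frac{|\Pv|}{|\Pv_2|}
=\tfrac12\sum_{\lambda_i>1}\log\lambda_i .
\]
If no $\lambda_i$ exceeds $1$, take $\Bv=0$. Otherwise let $\Ev$ have
the columns $\Pv_2^{-1/2}\ev_i$ with $\lambda_i>1$, and take
$\Bv=\Ev(\Ev^\T\Kv^{-1}\Ev)^{-1}\Ev^\T$. Then
$\Kv^{-1/2}\Bv\Kv^{-1/2}$ is an orthogonal projection, so
$0\preceq\Bv\preceq\Kv$. Sylvester's determinant identity gives
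\[
|\Iv+\Hv_k\Bv\Hv_k^\T|=|\Ev^\T\Pv_k\Ev|\,/\,|\Ev^\T\Kv^{-1}\Ev| .
\]
Finally, $\Ev^\T\Pv_2\Ev=\Iv$, and $\Ev^\T\Pv_1\Ev$ is diagonal with
the entries $\lambda_i>1$. Thus
$g_1(\Bv)-g_2(\Bv)=\frac12\sum_{\lambda_i>1}\log\lambda_i$.
\end{IEEEproof}

\subsubsection{Step~3--Compare the Code with a Gaussian Input}
Apply Theorem~\ref{thm:cmp} with $\Phi(\Kv)=\Ht(\Kv+\Iv/n)$, and call
the resulting matrix $\Kv_n$. Let $\Kv_n'=\Kv_n+\Iv/n$ and
$\Hv=\Ht(\Kv_n')$, and let $\Bv_{(n)}\preceq\Kv_n'$ be the matrix that
Lemma~\ref{lem:enh} provides for $\Kv_n'$. Then
$\Ic(\Hv_k)\ge g_k(\Kv_n)$ for $k=1,2$, while
\begin{align*}
\Ic(\Hv)=g(\Hv,\Kv_n)&\le g(\Hv,\Kv_n')\\
&=g_2(\Kv_n')+g_1(\Bv_{(n)})-g_2(\Bv_{(n)}).
\end{align*}
Substitution in \eqref{eq:R0} and \eqref{eq:R12} eliminates $\Hv$:
\begin{align*}
R_0&\le g_k(\Sv)-g_k(\Kv_n)+\delta_n,\qquad k=1,2\\
R_1&\le g_1(\Bv_{(n)})-g_2(\Bv_{(n)})+g_2(\Kv_n')-g_2(\Kv_n)
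 +3\delta_n\\
R_2&\le g_1(\Bv_{(n)})-g_2(\Bv_{(n)})+g_2(\Kv_n')-g_1(\Kv_n)
 +3\delta_n .
\end{align*}
Along a subsequence, $(\Kv_n,\Bv_{(n)})$ converges to some
$(\Kv,\Bv_1)$ with $0\preceq\Bv_1\preceq\Kv\preceq\Sv$. The limiting
inequalities are \eqref{eq:region} with $\Bv_0=\Sv-\Kv$. This proves
the converse.

\section{Proof of Theorem~\ref{thm:cmp}}\label{sec:pf2}
We write $\Ic(\Hv)-g(\Hv,\Kv)$ as a positive linear functional of a
matrix $\Tv(\Hv,\Kv)$ that can only increase when $\Hv$ is degraded.
We then choose $\Kv$ so that this matrix vanishes.

\subsection{A mismatch matrix}
Fix $\Kv\in\Kc$ and an $r\times t$ matrix $\Hv$, and put
$\Av=\Hv^\T\Hv$ and $\Sig=\Iv+\Hv\Kv\Hv^\T$. Let $\Gv$ be Gaussian
with covariance $\Sig$ and independent of $(U,\Xv,\Zv)$. For
$0\le s\le1$, define
\begin{align*}
\Yv^{s}&=\sqrt{s}\,(\Hv\Xv+\Zv)+\sqrt{1-s}\,\Gv\\
\Vv&=\Xv-\Kv\Hv^\T\Zv\\
\Mv_s&=\mmse(\Vv|U,\Yv^s)-\Kv-\Kv\Av\Kv\\
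\text{and}\qquad\Tv(\Hv,\Kv)&=\int_0^1\Mv_s\,ds .
\end{align*}
To see the point of this definition, suppose that $\Xv$ were Gaussian
with covariance $\Kv$ and independent of $U$. Then $\Vv$ would be
independent of $(U,\Yv^s)$, and $\Mv_s$ would be zero.

\begin{lemma}\label{lem:T}
The symmetric matrix $\Tv(\Hv,\Kv)$ has the following properties.
\begin{itemize}
\item[(a)] $-\Kv-\Kv\Av\Kv\preceq\Tv(\Hv,\Kv)\preceq\Sv-\Kv$.
\item[(b)] It is continuous in $(\Hv,\Kv)$.
\item[(c)] If $\Hv'\sqsubseteq\Hv$, then
$\Tv(\Hv,\Kv)\preceq\Tv(\Hv',\Kv)$.
\item[(d)] It satisfies
\begin{equation}
\Ic(\Hv)=g(\Hv,\Kv)
+\tfrac12\tr\big[\Sig^{-1}\Hv\,\Tv(\Hv,\Kv)\,\Hv^\T\big].
\label{eq:rep}
\end{equation}
\end{itemize}
\end{lemma}

\begin{IEEEproof}
(a) The bounds hold for each $\Mv_s$, since
\[
0\preceq\mmse(\Vv|U,\Yv^s)\preceq\langle\Vv\rangle
\preceq\Sv+\Kv\Av\Kv .
\]

(b) Write $\Gv=\Sig^{1/2}\Gv_0$ for a fixed standard Gaussian $\Gv_0$.
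The observation $\Yv^s$ is $\sqrt s\,\Hv\Xv$ plus Gaussian noise with
covariance $\Cv_s=s\Iv+(1-s)\Sig\succeq\Iv$. By Bayes' formula and
dominated convergence, $\widehat\Xv=\E[\Xv|U,\Yv^s]$ is pointwise
continuous in $(s,\Hv,\Kv)$. It is then also continuous in $L^2$,
because the conditional expectations of a fixed square-integrable
variable have uniformly integrable squares. Since
\[
\E[\Zv|U,\Yv^s]=\sqrt s\,\Cv_s^{-1}(\Yv^s-\sqrt s\,\Hv\widehat\Xv),
\]
the matrix $\Mv_s$ is continuous in $(s,\Hv,\Kv)$, and (b) follows.

(c) Use primes for the objects attached to $\Hv'=\Lv\Hv$, with $\Lv$
as in \eqref{eq:deg}. We may take $\Zv'=\Lv\Zv+\Nv$ and
$\Gv'=\Lv\Gv+\Nv'$, where $\Nv$ and $\Nv'$ are fresh independent
Gaussians with covariance $\Iv-\Lv\Lv^\T$. Then $\Yv'^s$ is $\Lv\Yv^s$
plus noise independent of $(U,\Vv,\Yv^s)$.

The Gaussian matrix $\Dv=\Hv^\T\Zv-\Hv'^\T\Zv'$ is uncorrelated with
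$\Zv'$, because $\Hv^\T\Lv^\T=\Hv'^\T$. So it has covariance
$\Av-\Av'$ and is independent of $(U,\Xv,\Zv',\Gv')$. As
$\Vv=\Vv'-\Kv\Dv$, we get
\begin{align*}
\mmse(\Vv|U,\Yv^s)&\preceq\mmse(\Vv|U,\Yv'^s)\\
&=\mmse(\Vv'|U,\Yv'^s)+\Kv(\Av-\Av')\Kv .
\end{align*}
This says that $\Mv_s\preceq\Mv_s'$. Integrating gives (c).

(d) We use two classical facts; see, e.g., \cite{PV06}. Let $\Yv$ be
square integrable, with a summand $\Nv$ that is Gaussian with
covariance $\Cv\succ0$ and independent of $(U,\Yv-\Nv)$. Let
$\rv=\nabla\log p(\Yv|U)$ be its score. Then
\begin{equation}
\E[\Nv|U,\Yv]=-\Cv\rv\quad\text{and}\quad
\nabla_{\Cv}\,\tfrac1nh(\Yv|U)=\tfrac12\langle\rv\rangle .
\label{eq:facts}
\end{equation}
The first comes from differentiating the Gaussian convolution, and the
second is de Bruijn's identity.

Put $\varphi(s)=\frac1nh(\Yv^s|U)$, so that
$\varphi(1)-\varphi(0)=\Ic(\Hv)-g(\Hv,\Kv)$. The function $\varphi$ is
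continuous at $0$, since it lies between $\frac12\log|2\pi e\Cv_s|$
and $\frac12\log|2\pi e(\Cv_s+s\Hv\Sv\Hv^\T)|$. For $s>0$, the matrix
$\Yv^s/\sqrt s$ is $\Hv\Xv$ plus Gaussian noise with covariance
$\Iv+(s^{-1}-1)\Sig$. Let $\rv$ be the score of $\Yv^s$ and
$\Jv=\langle\rv\rangle$. The score of $\Yv^s/\sqrt s$ is $\sqrt s\rv$,
so de Bruijn's identity gives
\begin{equation}
\varphi'(s)=\frac{r-\tr(\Sig\Jv)}{2s},\qquad 0<s\le1. \label{eq:dB}
\end{equation}

It remains to express \eqref{eq:dB} through $\Mv_s$. For $0<s<1$, let
$\Qv=\sqrt s\,\Zv+\sqrt{1-s}\,\Sig^{-1}\Gv$. Applying the first
identity in \eqref{eq:facts} to the summands $\sqrt s\,\Zv$ and
$\sqrt{1-s}\,\Gv$ of $\Yv^s$ gives
$\E[\Qv|U,\Yv^s]=-s\rv-(1-s)\rv=-\rv$. Hence
\[
\mmse(\Qv|U,\Yv^s)=s\Iv+(1-s)\Sig^{-1}-\Jv .
\]
From $\Hv\Kv\Hv^\T=\Sig-\Iv$ we have
$\sqrt s\,\Hv\Vv=\Yv^s-\Sig\Qv$ and
$\Hv(\Kv+\Kv\Av\Kv)\Hv^\T=\Sig^2-\Sig$. Therefore
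\begin{align*}
s\,\Hv\Mv_s\Hv^\T&=\Sig\mmse(\Qv|U,\Yv^s)\Sig-s(\Sig^2-\Sig)\\
&=\Sig-\Sig\Jv\Sig .
\end{align*}
Thus \eqref{eq:dB} reads
$\varphi'(s)=\frac12\tr[\Sig^{-1}\Hv\Mv_s\Hv^\T]$, and integrating
over $s$ gives \eqref{eq:rep}.
\end{IEEEproof}

\subsection{The fixed point}
By compactness, there is an $\eta\in(0,1]$ such that
$\eta\,(1+\|\Kv\|\,\|\Phi(\Kv)\|^2)\le1$ for all $\Kv\in\Kc$, where
$\|\cdot\|$ is the operator norm. Consider the map
\[
\Psi(\Kv):=\Kv+\eta\,\Tv(\Phi(\Kv),\Kv).
\]
Since $\Kv\Av\Kv\preceq\|\Kv\|\,\|\Av\|\,\Kv$, property (a) gives
\[
0\preceq\Psi(\Kv)\preceq\Kv+\eta(\Sv-\Kv)\preceq\Sv .
\]
By (b), $\Psi$ is then a continuous map of the nonempty compact convex
set $\Kc$ into itself, so it has a fixed point $\Kv$ by Brouwer's
theorem. With $\Hv=\Phi(\Kv)$, this means that $\Tv(\Hv,\Kv)=0$. By
(c), $\Tv(\Hv',\Kv)\succeq0$ for every $\Hv'\sqsubseteq\Hv$. Applying
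(d) to $\Hv$ and to $\Hv'$ gives \eqref{eq:cmp} and proves
Theorem~\ref{thm:cmp}.

\section{Numerical Example}\label{sec:ne}
A small example shows that the matrix in Theorem~\ref{thm:cmp} need not
be the conditional covariance of the input. Let $t=2$, $n=1$ and
$\Phi\equiv\Iv$. Let $U$ be uniform on $\{1,2\}$, and let $\Xv$ be
$\mathcal N(0,3)$ in coordinate $U$ and zero in the other coordinate.
The average conditional covariance is $\frac32\Iv$, which we take as
$\Sv$. We have $\Ic(\Iv)=\log2$, and for $\Hv'=(a\;\;b)$,
\[
\Ic(\Hv')=\tfrac14\log\big[(1+3a^2)(1+3b^2)\big].
\]
Taking $\Hv'=(1\;\;0)$ and $\Hv'=(0\;\;1)$ in \eqref{eq:cmp} shows
that both diagonal entries of $\Kv$ are at most $1$, while
$|\Iv+\Kv|=4$. This forces $\Kv=\Iv$.

With $x=a^2+b^2$, the comparison for $\Hv'=(a\;\;b)$ now follows from
$1+3x\ge(1+x)^2$, which holds for $x\le1$. It fails when $b=0$ and
$a>1$. Hence the condition $\Hv'\sqsubseteq\Hv$ cannot be dropped.

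\section{Conclusion}\label{sec:CL}
We have given a short converse for the MIMO Gaussian broadcast channel
with one common and two confidential messages. Fano's inequality bounds
the rates by the information that the code carries, given the common
message, to the two receivers and to one stronger receiver. A fixed
point then supplies a Gaussian input that carries the same information
to the stronger receiver and no more to either actual receiver. This
one comparison replaces the KKT analysis, the single-letter bound, the
extremal inequality and the reduction to invertible channel matrices
used in the earlier proofs.

\end{document}
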